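\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Variance in short intervals and pair correlation]{On the variance of sums over primes in short intervals and pair correlation in the Selberg class: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bui, Keating and Smith that the pair correlation of the zeros of an $L$-function in the Selberg class determines the variance of its von Mangoldt coefficients in short intervals. Expanding one square expresses an average of the variance through the pair correlation function, and monotonicity removes the average. The same formula gives the converse, and we also treat intervals of fixed length. Several exponents in the error terms are improved. We correct a constant in the regime special to higher degree, and restore a logarithm omitted from one error term.
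\end{abstract}

\maketitle

\section{Introduction}

Write $\psi(x)=\sum_{n\le x}\Lambda(n)$, where $\Lambda(n)$ equals $\log p$ at the powers of a prime $p$ and vanishes elsewhere. By the prime number theorem $\Lambda$ has mean value $1$. Goldston and Montgomery \cite{GM} predicted how far it strays from this mean in short intervals.

\begin{conjecture}
If $\varepsilon>0$ is fixed and $1\le h\le X^{1-\varepsilon}$, then
\[
\int_1^X\big(\psi(x+h)-\psi(x)-h\big)^2dx\sim hX\log\frac Xh .
\]
\end{conjecture}

On the Riemann Hypothesis they showed this to be equivalent to the strong form of Montgomery's pair correlation conjecture \cite{M}. A second main term was found by Montgomery and Soundararajan \cite{MS}, and the equivalence was made quantitative by Chan \cite{C} and by Languasco, Perelli and Zaccagnini \cite{LPZ}. Bui, Keating and Smith \cite{BKS} extended it, with power-saving errors, to the Selberg class $\mathcal S$ of \cite{S}.

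The papers \cite{C,LPZ,BKS} pass from zeros to primes by the method of \cite{GM}. The pair correlation sum is first converted into a mean square of $\sum_\gamma X^{i\gamma}/(1+(t-\gamma)^2)$. This is reweighted and Fourier transformed, and a Tauberian lemma then gives the variance on dyadic intervals. In \cite{BKS} these are summed, with a bound of Saffari and Vaughan \cite{SV} for the initial segment. Our purpose is to give a direct proof, which needs no auxiliary mean square, no quoted Tauberian lemma, no dyadic decomposition and no bound for an initial segment.

Let $F\in\mathcal S$, $F\neq1$, have degree $d_F$, conductor $\mathfrak q_F$ and a pole of order $m_F\ge0$ at $s=1$. It is known that $d_F\ge1$ \cite{CG}. Put
\[
-\frac{F'}{F}(s)=\sum_{n=1}^\infty\frac{\Lambda_F(n)}{n^s},\qquad \psi_F(x)=\sum_{n\le x}\Lambda_F(n),
\]
and $\Delta(x,h)=\psi_F(x+h)-\psi_F(x)-m_Fh$. The two variances are
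\[
V_F(X,\delta)=\int_1^X|\Delta(x,\delta x)|^2dx,\qquad \tilde V_F(X,h)=\int_1^X|\Delta(x,h)|^2dx.
\]
On the Generalized Riemann Hypothesis (GRH) the non-trivial zeros of $F$, listed with multiplicity, have the form $\rho=\frac12+i\gamma$. Their pair correlation function is
\[
\mathcal F_F(X,T)=\sum_{|\gamma|,|\gamma'|\le T}X^{i(\gamma-\gamma')}w(\gamma-\gamma'),\qquad w(u)=\frac4{4+u^2}.
\]

Two regimes are expected \cite{MP,BKS}. We describe each by a main term $M$ for the zeros and a density $P$ for the primes. \emph{Case 1}, expected for $X>T^{d_F}$, is
\begin{align*}
M(X,T)&=\frac T\pi\Big(d_F\log\frac T{2\pi}+\log\mathfrak q_F-d_F\Big),\\
P(x,\delta)&=d_F\log\frac1\delta+\log\mathfrak q_F+(1-\gamma_0-\log2\pi)d_F,
\end{align*}
where $\gamma_0$ is Euler's constant. \emph{Case 2}, expected for $X<T^{d_F}$, is
\[
M(X,T)=\frac{T\log X}{\pi},\qquad P(x,\delta)=\log x .
\]
In either case the error terms to be compared are
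\begin{align*}
R(X,T)&=\mathcal F_F(X,T)-M(X,T),\\
E(X,\delta)&=V_F(X,\delta)-\int_0^X\delta xP(x,\delta)\,dx,\\
\tilde E(X,h)&=\tilde V_F(X,h)-\int_0^XhP(x,h/x)\,dx.
\end{align*}
In Case 1 the two integrals equal
\[
\tfrac12\delta X^2P(X,\delta)\qquad\text{and}\qquad hX\Big(d_F\log\frac Xh+\log\mathfrak q_F-(\gamma_0+\log2\pi)d_F\Big),
\]
and in Case 2 they equal
\begin{equation}\label{case2}
\tfrac12\delta X^2\big(\log X-\tfrac12\big)\qquad\text{and}\qquad hX(\log X-1).
\end{equation}

The theorems below hold in both cases, so Theorem A corresponds to Theorems A1 and A2 of \cite{BKS}, and so on. The main one is Theorem A. Throughout, $L=\log X$ and the exponents $c,A_j,B_j$ are fixed. A range written with $\ll$ is meant for every fixed choice of its implied constants.

\begin{theoremA}
Assume GRH. Let $1<A_1<A_2$, $1/A_2<B_1\le B_2<1/A_1$ and $0<c<1$. If $R(X,T)\ll T^{1-c}$ for $T^{A_1}\ll X\ll T^{A_2}$, then for $X^{-B_2}\ll\delta\ll X^{-B_1}$,
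\[
E(X,\delta)\ll\delta^{1+c/2}X^2L^{1/2}+\delta X^2L^{3/2}\Big((\delta X^{1/A_2})^{3/2}+(\delta X^{1/A_1})^{-1/2}\Big).
\]
\end{theoremA}

\begin{theoremB}
Assume GRH. Let $0<B_1<B_2<1$, $1/B_2<A_1\le A_2<1/B_1$ and $0<c<1$. If $E(X,\delta)\ll\delta^{1+c}X^2$ for $X^{-B_2}\ll\delta\ll X^{-B_1}$, then for $T^{A_1}\ll X\ll T^{A_2}$,
\[
R(X,T)\ll L^2\Big(T^{2/(2+c)}+T(T/X^{B_2})^2+T(T/X^{B_1})^{-1/2}\Big).
\]
\end{theoremB}

\begin{theoremC}
Assume GRH. Let $0<B_1<B_2\le B_3<1$ and $c>0$. If $E(X,\delta)\ll\delta^{1+c}X^2$ for $X^{-B_3}\ll\delta\ll X^{-B_1}$, then for $X^{1-B_3}\ll h\ll X^{1-B_2}$,
\[
\tilde E(X,h)\ll hXL^3\Big((h/X)^{c/3}+(h/X^{1-B_1})^{1/(1-B_1)}\Big).
\]
\end{theoremC}

\begin{theoremD}
Assume GRH. Let $0<B_1\le B_2<B_3<1$ and $c>0$. If $\tilde E(X,h)\ll hX^{1-c}$ for $X^{1-B_3}\ll h\ll X^{1-B_1}$, then for $X^{-B_2}\ll\delta\ll X^{-B_1}$,
\[
E(X,\delta)\ll\delta X^2L^3\Big(X^{-c/3}+(\delta X^{B_3})^{-2/B_3}\Big).
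\]
\end{theoremD}

\begin{remark}
Every exponent here is at least as good as in \cite{BKS}. In Theorem A, $3/2$ and $-1/2$ replace $1/2$ and $-2A_1/(4A_1+1)$. In Theorem B, $2/(2+c)$ and $-1/2$ replace $3/(3+c)$ and $-1/4$. The last exponents in Theorems C and D are tripled. The condition $c<1$ costs nothing: the errors in the first two pairs of theorems in \cite{BKS} are always at least $\delta^{3/2-\varepsilon}X^2$ and $T^{3/4}$, so for $c\ge1$ it suffices to apply our results with $c$ close to $1$.
\end{remark}

\begin{remark}
The first error term of Theorem A is printed in \cite{BKS} without the factor $L^{1/2}$. Any decrease of $c$ absorbs this factor. Hence we obtain Theorem A1 exactly as printed for every $c$ satisfying its hypothesis, except possibly the largest such $c$, if there is one. For that value we do not remove the logarithm, and neither does the proof in \cite{BKS}. Lemma 2.3 there is normalized to have main term $1$, but is applied to a main term of size $\delta\log(1/\delta)$, and the resulting logarithm is omitted. Remark \ref{sharp} shows that this step must lose at least $L^{1/2}$.
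\end{remark}

\begin{remark}
In place of \eqref{case2}, the main terms printed in \cite{BKS} are $\frac16\delta X^2(3\log X-4\log2)$ and $\frac16hX(6\log X-3-8\log2)$. These need correcting; the first is what results from treating $\log x$ as constant on each dyadic interval. As a check, $hX(\log X-1)$ is the expected value of the diagonal contribution $h\sum_{n\le X}|\Lambda_F(n)|^2$ for primitive $F$.
\end{remark}

Theorems A and B both come from the formula
\begin{equation}\label{key}
4X^2\int_X^\infty V_F(x,\delta)\frac{dx}{x^5}=\int_0^\infty\frac{2(1-\cos\kappa t)}{t^2}\,d\mathcal F_F(X,t)+O(\delta^2L^3),
\end{equation}
where $\kappa=\log(1+\delta)$. We prove it by expanding the square in the explicit formula and attaching each pair of zeros to the point $t=\max\{|\gamma|,|\gamma'|\}$.

The ingredients have precedents. Expanding the square is the classical way to obtain upper bounds \cite{SV}. The weight $W$ below is $e^{-2|y|}$ in logarithmic coordinates; Heath-Brown \cite{HB} used it to bound sums over zeros by pair correlation. It also occurs in \cite{GM}, as does the approximation of $a(\rho)$ by $a(it)$. The differencing in Theorem A is the usual passage from $\int\psi$ to $\psi$, and gives the same square root as \cite[Lemma 1]{LPZ}. The double integration by parts in Theorem B and the averaging in Theorems C and D are taken from \cite{GM,BKS}.

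\section{Auxiliary lemmas}

We assume GRH from now on, and use the following standard facts about $F$. The series for $F'/F$ converges absolutely for $\operatorname{Re}s>1$. The trivial zeros lie in $\operatorname{Re}s\le0$, finitely many in each vertical strip. Finally,
\begin{equation}\label{count}
\sum_{|\gamma-t|\le1}1\ll\log(|t|+2),
\end{equation}
and for $s=\sigma+it$ with $-1\le\sigma\le2$ and $|t|$ large,
\begin{equation}\label{logder}
\frac{F'}{F}(s)=\sum_{|\gamma-t|\le1}\frac1{s-\rho}+O(\log|t|).
\end{equation}
Both follow from the Hadamard product and Stirling's formula, as for $\zeta(s)$ in \cite[Chapter 15]{D}.

The measure $d\mathcal F_F(X,t)$ on $[0,\infty)$ has a mass $X^{i(\gamma-\gamma')}w(\gamma-\gamma')$ at $t=\max\{|\gamma|,|\gamma'|\}$ for each pair of zeros. Stieltjes integrals always include any mass at $0$. By \eqref{count}, for $t\ge0$,
\begin{equation}\label{var}
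\int_{[t,t+1]}|d\mathcal F_F(X,\cdot)|\ll\log^2(t+2),\qquad \int_{[t,t+1]}|dR(X,\cdot)|\ll\log^2(t+2X).
\end{equation}

For $X\ge1$ put
\[
W(x)=\frac{X^2}{\max\{x,X\}^4},\qquad \|f\|^2=\int_0^\infty|f(x)|^2W(x)\,dx .
\]
This weight links the two sides of \eqref{key}, because
\begin{align}
\int_0^\infty x^{1+iu}W(x)\,dx&=\frac{X^{iu}}{2+iu}+\frac{X^{iu}}{2-iu}=X^{iu}w(u),\label{W1}\\
\int_0^\infty f(x)W(x)\,dx&=4X^2\int_X^\infty\Big(\int_0^yf(x)\,dx\Big)\frac{dy}{y^5}.\label{W2}
\end{align}
For $0<\delta\le1$ let $\kappa=\log(1+\delta)$, $\ell=\log(2/\delta)$ and
\begin{gather*}
a(s)=\frac{(1+\delta)^s-1}{s}=\int_0^\kappa e^{sv}dv,\qquad k_\kappa(t)=|a(it)|^2=\frac{2(1-\cos\kappa t)}{t^2},\\
g(t)=\min\{\delta,1/|t|\},\qquad S_Z(x)=\sum_{|\gamma|\le Z}a(\rho)x^\rho .
\end{gather*}
Thus $a(\sigma+it)\ll g(t)$ for $|\sigma|\le2$.

\begin{lemma}\label{pairs}
Uniformly for $X,Z\ge1$ and $0<\delta\le1$,
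\[
\|S_Z\|^2=\int_{[0,Z]}k_\kappa(t)\,d\mathcal F_F(X,t)+O(\delta^2\ell^3)\ll\delta\ell^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{W1},
\[
\|S_Z\|^2=\sum_{|\gamma|,|\gamma'|\le Z}a(\rho)\overline{a(\rho')}X^{i(\gamma-\gamma')}w(\gamma-\gamma').
\]
Replacing $a(\rho)\overline{a(\rho')}$ by $k_\kappa(\max\{|\gamma|,|\gamma'|\})$ gives exactly the integral. In estimating the change we may suppose by symmetry that $|\gamma'|\le|\gamma|$. In the strip $0\le\operatorname{Re}s,\operatorname{Re}z\le\frac12$ we have $a'(s)\ll\delta^2$ and
\[
s\big(a(s)-a(z)\big)=e^{\kappa s}-e^{\kappa z}-(s-z)a(z)\ll\delta|s-z|.
\]
Taking $s=i\gamma$, we see that $a(\rho)$ and $a(\rho')$ both equal $a(i\gamma)+O\big(\delta g(\gamma)(1+|\gamma-\gamma'|)\big)$. Since $a(\rho),a(i\gamma)\ll g(\gamma)$, it follows that
\[
a(\rho)\overline{a(\rho')}-k_\kappa(\gamma)\ll\delta g(\gamma)^2(1+|\gamma-\gamma'|).
\]
By \eqref{count} the total change is
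\[
\ll\delta\sum_\gamma g(\gamma)^2\sum_{|\gamma'|\le|\gamma|}\frac1{1+|\gamma-\gamma'|}\ll\delta\sum_\gamma g(\gamma)^2\log^2(|\gamma|+2)\ll\delta^2\ell^3 .
\]
The final bound in the lemma follows from \eqref{var}.
\end{proof}

The next lemma is the explicit formula. We prove it in mean square, so that no pointwise bound for $\Lambda_F$ is needed.

\begin{lemma}\label{explicit}
Fix $\sigma\in(-\frac12,0)$ such that $F$ has no zero with real part $\sigma$. Then, as $Z\to\infty$ along a suitable sequence,
\[
\limsup\|\Delta(x,\delta x)+S_Z(x)\|\ll\delta X^{-1/2}+\delta^{1/2}\ell X^{\sigma-1/2}
\]
uniformly for $X\ge1$ and $0<\delta\le1$.
\end{lemma}

\begin{proof}
For $\sigma\le b\le\frac54$ we have $W(x)\le X^{2b-1}x^{-2b-1}$ and $\|x^{b+it}\|\ll X^{b-1/2}$. Integrate $-\frac1{2\pi i}\frac{F'}{F}(s)a(s)x^s$ around the rectangle with corners $\sigma\pm iZ$ and $\frac54\pm iZ$, where $\pm Z$ are at distance $\gg1/\log Z$ from every $\gamma$. The residues give $m_F\delta x-S_Z(x)$, together with $O(1)$ terms of norm $O(\delta X^{-1/2})$ from trivial zeros. By \eqref{logder} the horizontal sides have norm $O(X^{3/4}Z^{-1}\log^2Z)$, which tends to $0$.

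For $\operatorname{Re}s>1$,
\[
\int_0^\infty\big(\psi_F(x+\delta x)-\psi_F(x)\big)x^{-s-1}dx=-\frac{F'}{F}(s)a(s).
\]
So, by Plancherel's theorem, the integral over the right side tends to $\psi_F(x+\delta x)-\psi_F(x)$ in $L^2(x^{-7/2}dx)$, and hence in our norm. By the same theorem and \eqref{logder}, the integral over the left side has squared norm
\[
\ll X^{2\sigma-1}\int_{-\infty}^\infty g(t)^2\log^2(|t|+2)\,dt\ll X^{2\sigma-1}\delta\ell^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{link}
Fix $0<B<1$, and let $X\ge2$ and $X^{-B}\ll\delta\le1$. Then \eqref{key} holds, and
\[
4X^2\int_X^\infty E(x,\delta)\frac{dx}{x^5}=J(X,\kappa)+O(\delta^2L^3),\quad\text{where}\quad J(X,\kappa)=\int_0^\infty k_\kappa(t)\,dR(X,t).
\]
\end{lemma}

\begin{proof}
Take $\sigma\le\frac12-B$ in Lemma \ref{explicit}, so that its bound is $O(\delta^{3/2}\ell)$. By Lemma \ref{pairs}, $\|\Delta(x,\delta x)\|^2$ then equals the right side of \eqref{key}. By \eqref{W2} it also equals the left side up to $O(\delta^2)$, since $\Delta(x,\delta x)=-m_F\delta x$ for $x<1$. This proves \eqref{key}.

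It remains to match the main terms. By \eqref{W2}, and by \eqref{W1} and its derivative at $u=0$, the main term on the left is
\[
\int_0^\infty\delta xP(x,\delta)W(x)\,dx=\delta P(X,\delta).
\]
On the right, the substitution $u=\kappa t/2$ and the classical integrals
\[
\int_0^\infty\frac{\sin^2u}{u^2}\,du=\frac\pi2,\qquad\int_0^\infty\frac{\sin^2u}{u^2}\log u\,du=\frac\pi2(1-\gamma_0-\log2)
\]
give $\int_0^\infty k_\kappa(t)\,dM(X,t)=\kappa P(X,\kappa)=\delta P(X,\delta)+O(\delta^2L)$.
\end{proof}

The last lemma is not used for Theorem A. For $\zeta(s)$ it is in \cite{SV}, from which we take the averaging argument.

\begin{lemma}\label{upper}
For $Y>0$, $0<\delta\le1$ and $0<h\le Y$,
\[
\int_0^Y|\Delta(x,\delta x)|^2dx\ll\delta Y^2\log^2\frac2\delta,\qquad\int_0^Y|\Delta(x,h)|^2dx\ll hY\log^2\frac{2Y}h .
\]
\end{lemma}

\begin{proof}
The first bound is trivial for $Y<1$, and otherwise follows from Lemmas \ref{pairs} and \ref{explicit} with $X=Y$. For $U\ge3h$, average the identity $\Delta(x,h)=\Delta(x,u)-\Delta(x+h,u-h)$ over $2h\le u\le3h$. Substituting $u=\delta x$ and using the first bound, we get
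\[
\int_U^{2U}|\Delta(x,h)|^2dx\ll\frac1h\int_U^{3U}\!\int_h^{3h}|\Delta(x,u)|^2du\,dx\ll hU\log^2\frac Uh .
\]
Summing dyadically leaves only the range $x\le6h$. Since $\psi_F(x)-m_Fx=\sum_{j\ge1}\Delta(2^{-j}x,2^{-j}x)$, Minkowski's inequality and the first bound with $\delta=1$ give $\int_0^{7h}|\psi_F(x)-m_Fx|^2dx\ll h^2$. So this range contributes $O(h^2)$.
\end{proof}

\section{Proofs of main theorems}

In each proof we may suppose that $X$ is large.

\subsection{Proof of Theorem A}

Put $T_1=X^{1/A_2}$ and $T_2=X^{1/A_1}$, and let $X/2\le y\le2X$. Integration by parts gives
\[
J(y,\kappa)=k_\kappa(T_2)R(y,T_2)+\int_{(T_2,\infty)}k_\kappa(t)\,dR(y,t)-\int_0^{T_2}k_\kappa'(t)R(y,t)\,dt .
\]
Here $k_\kappa(t)\ll t^{-2}$ and $k_\kappa'(t)\ll\min\{\delta^4t,\delta t^{-2}\}$. Using the hypothesis on $[T_1,T_2]$ and \eqref{var} elsewhere, we find
\[
J(y,\kappa)\ll\frac{L^2}{T_2}+\delta^4T_1^3L^2+\int_0^\infty\min\{\delta^4t,\delta t^{-2}\}\,t^{1-c}dt\ll\delta\theta,
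\]
where
\[
\theta=\delta^c+L^2(\delta T_1)^3+L^2(\delta T_2)^{-1}=o(1).
\]
Also $\delta^2L^3\ll\delta\theta$, because $c<1$. Applying Lemma \ref{link} at two points $y_1,y_2\in[X/2,2X]$ and subtracting, we obtain
\[
\int_{y_1}^{y_2}E(x,\delta)\frac{dx}{x^5}\ll\delta\theta X^{-2}.
\]
So for $0<\eta\le\frac12$ the mean of $E(x,\delta)$ with respect to $x^{-5}dx$, over either $[(1-\eta)X,X]$ or $[X,(1+\eta)X]$, is $O(\delta X^2\theta/\eta)$.

Now $V_F(x,\delta)$ is non-decreasing in $x$, while its main term varies by $O(\eta\delta X^2L)$ on these intervals. Up to this error, $E(X,\delta)$ is therefore at least the first mean and at most the second. Hence
\[
E(X,\delta)\ll\delta X^2(\theta/\eta+\eta L).
\]
The choice $\eta=(\theta/L)^{1/2}$ gives $E(X,\delta)\ll\delta X^2(\theta L)^{1/2}$, which is the theorem.\qed

\begin{remark}\label{sharp}
For general non-negative functions, the factor $L^{1/2}$ cannot be avoided in removing the weight. Take $f(x)=\delta\ell x(1+\cos(N\log x))$ with $N=\delta^{-c/2}\ell^{1/2}$. By \eqref{W1}, $\int_0^\infty fW\,dx=\delta\ell+O(\delta^{1+c})$ for every $X$. However,
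\[
\int_0^Xf(x)\,dx-\tfrac12\delta\ell X^2=\delta\ell\operatorname{Re}\frac{X^{2+iN}}{2+iN}
\]
oscillates with amplitude $\asymp\delta^{1+c/2}X^2\ell^{1/2}$.
\end{remark}

\subsection{Proof of Theorem B}

The formulae for $k_\kappa$ and $J(X,\kappa)$ make sense for every $\kappa>0$. By \eqref{var},
\begin{equation}\label{trivial}
|J(X,\kappa)|\le\int_0^\infty k_\kappa(t)\,|dR(X,t)|\ll\begin{cases}\kappa\log^2(X/\kappa)&\text{if }\kappa\le1,\\ \kappa^2L^2&\text{if }\kappa\ge1.\end{cases}
\end{equation}
We claim that
\begin{equation}\label{Jbound}
J(X,\kappa)\ll\kappa^{1+c}+\kappa^3X^{2B_1}L^2\qquad(\kappa\ge X^{-B_2}).
\end{equation}
For $\kappa\ge X^{-B_1}$ this follows from \eqref{trivial}. Otherwise apply Lemma \ref{link} with $\delta=e^\kappa-1$. The hypothesis covers $X\le x\le X_1=\kappa^{-1/B_1}$, and beyond $X_1$ Lemma \ref{upper} gives $E(x,\delta)\ll\delta x^2\log^2x$. Thus $J(X,\kappa)\ll\kappa^{1+c}+\kappa(X/X_1)^2L^2$. The claim follows, as $X/X_1=(\kappa X^{B_1})^{1/B_1}\le\kappa X^{B_1}$.

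Fix a smooth even function $\omega\ge0$ of integral $1$, supported in $[-1,1]$. For $1\le H\le T$ let $\phi$ be the convolution of $H^{-1}\omega(t/H)$ with the indicator function of $[-T,T]$. Its Fourier transform is
\[
\hat\phi(\kappa)=\int_{-\infty}^\infty\phi(t)e^{-i\kappa t}dt=\frac{2\sin T\kappa}{\kappa}\,\hat\omega(H\kappa),
\]
so $\hat\phi''(\kappa)\ll T^2\min\{T,1/\kappa\}(1+H\kappa)^{-4}$. We have $\partial_\kappa^2k_\kappa(t)=2\cos\kappa t$, and both $k_\kappa$ and $\partial_\kappa k_\kappa$ vanish at $\kappa=0$. Fourier inversion and two integrations by parts therefore give
\[
\phi(t)=\frac1{2\pi}\int_0^\infty\hat\phi''(\kappa)k_\kappa(t)\,d\kappa .
\]
Integrate this against $dR(X,t)$; the interchange is justified by \eqref{trivial}. Using \eqref{var}, then \eqref{trivial} for $\kappa<X^{-B_2}$ and \eqref{Jbound} elsewhere, we get
\begin{align*}
R(X,T)&=\frac1{2\pi}\int_0^\infty\hat\phi''(\kappa)J(X,\kappa)\,d\kappa+O(HL^2)\\
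&\ll L^2\big(T^3X^{-2B_2}+T^2H^{-1-c}+T^2X^{2B_1}H^{-3}+H\big).
\end{align*}
Take $H=\max\{T^{2/(2+c)},(TX^{B_1})^{1/2}\}\le T$. The two middle terms are then at most $H$, and the theorem follows.\qed

\subsection{Proof of Theorem C}

Put $e(x,h)=|\Delta(x,h)|^2-hP(x,h/x)$. Then $E(\cdot,\delta)$ is a primitive of $e(x,\delta x)$, and $\tilde E(\cdot,h)$ is a primitive of $e(x,h)$.

Let $X_0=h^{1/(1-B_1)}\le Y\le X$ and $\eta=(h/Y)^{2c/3}$. For $h\le u\le(1+\eta)h$ we have $\Delta(x,u)-\Delta(x,h)=\Delta(x+h,u-h)$. So Lemma \ref{upper} and the Cauchy--Schwarz inequality give
\[
\int_Y^{2Y}|e(x,u)-e(x,h)|\,dx\ll\eta^{1/2}hYL^2 .
\]
Averaging over $u$ and substituting $u=\delta x$, we obtain
\[
\int_Y^{2Y}e(x,h)\,dx=\frac1{\eta h}\int_{h/(2Y)}^{2h/Y}\int_{I_\delta}e(x,\delta x)\,x\,dx\,d\delta+O(\eta^{1/2}hYL^2),
\]
where each $I_\delta$ is a subinterval of $[Y,2Y]$. Here $Y^{-B_3}\ll\delta\ll Y^{-B_1}$, so the inner integral is $O(\delta^{1+c}Y^3)$ by the hypothesis and integration by parts. Therefore
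\[
\tilde E(2Y,h)-\tilde E(Y,h)\ll hY\big(\eta^{-1}(h/Y)^c+\eta^{1/2}L^2\big)\ll hY(h/Y)^{c/3}L^2 .
\]
This bound is monotonic in $Y$, so it is largest at $X$ or $X_0$. Sum it over the $O(L)$ values $Y=2^{-j}X\ge X_0$, $j\ge1$, and apply Lemma \ref{upper} to the remaining initial segment. The result is $\tilde E(X,h)\ll L^3\big(hX(h/X)^{c/3}+hX_0\big)$, as required.\qed

\subsection{Proof of Theorem D}

Let $X_0=\delta^{-1/B_3}\le Y\le X$ and $\eta=Y^{-2c/3}$. For $\delta\le v\le(1+\eta)\delta$ and $y=(1+\delta)x$ we have $\Delta(x,vx)-\Delta(x,\delta x)=\Delta\big(y,\frac{v-\delta}{1+\delta}y\big)$. Using Lemma \ref{upper} as before, averaging over $v$ and substituting $h=vx$, we obtain
\[
\int_Y^{2Y}e(x,\delta x)\,dx=\frac1{\eta\delta}\int_{\delta Y}^{4\delta Y}\int_{I_h}e(x,h)\frac{dx}x\,dh+O(\eta^{1/2}\delta Y^2L^2),
\]
where each $I_h$ is a subinterval of $[Y,2Y]$. Here $Y^{1-B_3}\ll h\ll Y^{1-B_1}$, so the inner integral is $O(hY^{-c})$. Hence $E(2Y,\delta)-E(Y,\delta)\ll\delta Y^{2-c/3}L^2$. The same dyadic summation gives $E(X,\delta)\ll L^3\big(\delta X^{2-c/3}+\delta X_0^2\big)$, as required.\qed

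\end{document}
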